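\documentclass{article}
\usepackage[a4paper,left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tX}{\widetilde X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ent}{ent}

\title{Monotonicity of the length spectrum along the Bronstein--Davalo slice}
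\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, along every ray of the Bronstein--Davalo slice of Anosov representations into $\SL_3\R$, the modulus of the top eigenvalue of every nontrivial element is strictly increasing. The derivative of its logarithm is comparable to $t(1+t^2)^{-2/3}$ times the hyperbolic length, uniformly in the element and for all values of the parameter $t$. The domination theorems of Yao--Zhang and Bronstein--Davalo--Li compare a point of this slice with its origin; our result compares any two points of a ray, with the optimal order. We also show that monotonicity fails for complex slices.

As applications, the top Lyapunov exponent and the Hilbert entropy are strictly monotone along rays, the Hausdorff dimension of the limit set is less than $3/2$ on the whole slice, and the Borel Anosov representations of Yao--Zhang exist in an explicit range of parameters that does not depend on the surface.
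\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed oriented surface with $\chi(S)<0$, and $\Gamma=\pi_1(S)$. The Hitchin components \cite{Hit92} of the character varieties of $\Gamma$ in $\SL_n\R$ were found by means of Higgs bundles, and Labourie \cite{Lab06} proved that they consist of Anosov representations. Passing from a Higgs bundle to its representation requires solving an elliptic system and then an ordinary differential equation. For this reason it is difficult to see how the eigenvalues of the representation move when the Higgs field is scaled. We answer this question for a family of Anosov representations outside the Hitchin component.

Choose a Riemann surface structure $X$ on $S$ and a square root $\KK_X^{1/2}$ of its canonical bundle. These data give a hyperbolic metric $g_X$, its length function $\ell_X$, and a lift $j_X\colon\Gamma\to\SL_2\R$ of its holonomy. The eigenvalues $\lambda_1,\dots,\lambda_n$ of a matrix are ordered by non-increasing modulus.

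\begin{definition}[see \cite{KP22}]
A representation $\rho\colon\Gamma\to\SL_n\R$ is \emph{Borel Anosov} if there is $c>0$ such that
$\log|\lambda_i(\rho(\gamma))/\lambda_{i+1}(\rho(\gamma))|\geqslant c\,\ell_X(\gamma)$ for all $\gamma\in\Gamma$ and $1\leqslant i<n$. For $n=3$ we simply say \emph{Anosov}.
\end{definition}

The \emph{Barbot representation} $j_X\oplus\mathbf 1$ is Anosov and not Hitchin \cite{Bar10}. Bronstein--Davalo \cite{BD25} deformed it through the cyclic Higgs bundles
\begin{equation}\label{eq:higgs}
\mathcal E=\KK_X^{1/2}\oplus\OO_X\oplus\KK_X^{-1/2},\qquad
\Phi_t=\begin{pmatrix}0&tq&0\\0&0&tq\\1&0&0\end{pmatrix},\qquad q\in\mathrm H^0(X,\KK_X^{3/2}),\quad t\geqslant0 .
\end{equation}
We always normalize $q$ by
\[
\max_X|q|_{g_0}=1,\qquad\text{where } g_0=g_X/4 .
\]
Let $\rho_t\colon\Gamma\to\SL_3\R$ be the representation attached to \eqref{eq:higgs} by the non-Abelian Hodge correspondence, so that $\rho_0=j_X\oplus\mathbf 1$. Put
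\[
a_i(t,\gamma)=\log|\lambda_i(\rho_t(\gamma))|,\qquad \vartheta(t)=(1+t^2)^{1/3}.
\]

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.3]{BD25}}]\label{thm:BD}
The representation $\rho_t$ is Anosov for all $t\geqslant0$, and irreducible for $t>0$.
\end{theorem}

Yao--Zhang \cite[Theorem 1.3]{YZ26} computed the second variation of $a_1$ at $t=0$ and deduced that
\begin{equation}\label{eq:YZ}
a_1(t,\gamma)\geqslant\left(\tfrac12+m_0t^2\right)\ell_X(\gamma)\qquad\text{for } t<\varepsilon_0 ,
\end{equation}
with $m_0,\varepsilon_0>0$ depending on $q$. Bronstein--Davalo--Li \cite{BDL26} then removed the smallness assumption. For every $t>0$ they obtain $a_1(t,\gamma)\geqslant(1+\epsilon)\,a_1(0,\gamma)$ with some $\epsilon>0$ independent of $\gamma$, and they prove the same for restricted minimal Slodowy slices in complex simple groups not of type $E_8$. An earlier theorem of this kind, for Hitchin representations into $\SL_3\R$, is due to Tholozan \cite{Tho17}.

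These results compare $\rho_t$ with a Fuchsian representation. They do not compare $\rho_t$ with $\rho_s$ for $0<s<t$. Our main theorem does so, with matching upper and lower bounds.

\begin{theorem}\label{thm:main}
There is a constant $C=C(X)>1$ such that, for every normalized $q$, every $t\geqslant0$ and every $\gamma\in\Gamma$,
\[
\frac1C\cdot\frac{t}{(1+t^2)^{2/3}}\,\ell_X(\gamma)\;\leqslant\;\frac{\dd}{\dd t}\log|\lambda_1(\rho_t(\gamma))|\;\leqslant\;C\cdot\frac{t}{(1+t^2)^{2/3}}\,\ell_X(\gamma).
\]
The same inequalities hold for $-\log|\lambda_3(\rho_t(\gamma))|$.
\end{theorem}

We write $A\asymp B$ when $A/B$ lies between two positive constants depending only on $X$. Integration gives
\begin{equation}\label{eq:integrated}
a_1(t,\gamma)-a_1(s,\gamma)\asymp\bigl(\vartheta(t)-\vartheta(s)\bigr)\,\ell_X(\gamma)\qquad\text{for all } 0\leqslant s<t,\ \gamma\neq\mathrm{id}.
\end{equation}
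Thus each representation on a ray uniformly dominates all the earlier ones. The case $s=0$ contains \eqref{eq:YZ}, with constants independent of $q$, and shows that for large $t$ the correct order is $t^{2/3}$ instead of $t^2$.

The proof starts, like that of \eqref{eq:YZ}, from Labourie--Wentworth's formula \cite{LW18} for the derivative of an eigenvalue. This formula may be integrated over any loop representing $\gamma$. For $t>0$ its integrand has no evident sign along a geodesic. The new step is to integrate over a \emph{nodal curve}, along which the $\KK_X^{1/2}$-components of the left and right eigenvectors of $\rho_t(\gamma)$ are real multiples of each other. There the integrand is a sum of non-negative terms, up to an exact form.

The metric induced by a stable cyclic Higgs bundle increases when the Higgs field is scaled, by Dai--Li \cite{DL20}. This does not suffice for Theorem~\ref{thm:main}. In Appendix~\ref{app} we show that monotonicity of $|\lambda_1|$ is false for the complex slices of \cite{BDL26}, already in $\SL_3\C$, and even for a ray that starts at a unitary twist of the Barbot representation.

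Our estimates give global forms of the applications in \cite{YZ26}.

\paragraph{Non-Hitchin Borel Anosov representations}
For $k\geqslant2$, the representation $\rho_t\otimes\Sym^{k-1}(j_X)$ is irreducible and non-Hitchin when $t>0$, and it is Borel Anosov when $t>0$ is small enough \cite[Corollary 1.4 and its proof]{YZ26}. The following statement makes the range explicit and shows that it is bounded.

\begin{corollary}\label{cor:tensor}
Let $t>0$ and $k\geqslant2$. Then $\rho_t\otimes\Sym^{k-1}(j_X)$ is Borel Anosov if and only if
\[
\mu(t):=\sup_{\gamma\neq\mathrm{id}}\frac{a_1(t,\gamma)-a_2(t,\gamma)}{\ell_X(\gamma)}<1 .
\]
This holds for $0<t\leqslant1/2$, for every $X$ and every normalized $q$. It fails for all $t$ larger than a constant depending on $X$.
\end{corollary}

\paragraph{Lyapunov exponents and Hilbert entropy}
Let $L_1(t)\geqslant L_2(t)\geqslant L_3(t)$ be the Lyapunov exponents of the flat bundle of $\rho_t$ over the geodesic flow of $g_X$, for the Liouville measure. For a positive function $\psi$ on nontrivial conjugacy classes, set
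\[
\ent(\psi)=\limsup_{T\to\infty}\frac1T\log\#\{[\gamma]\mid\psi(\gamma)\leqslant T\}.
\]
The Hilbert entropy of $\rho_t$ is $\delta^{\mathrm H}(t)=\ent\bigl(\tfrac12(a_1-a_3)(t,\cdot)\bigr)$.

\begin{corollary}\label{cor:entropy}
For $0\leqslant s<t$, both $L_1(t)-L_1(s)$ and $L_3(s)-L_3(t)$ are $\asymp\vartheta(t)-\vartheta(s)$. The function $\delta^{\mathrm H}$ is a decreasing homeomorphism from $[0,\infty)$ onto $(0,2]$, and $\delta^{\mathrm H}(t)\asymp\vartheta(t)^{-1}$.
\end{corollary}

\paragraph{Hausdorff dimension of the limit set}
Let $\Lambda^1_{\rho_t}\subset\R\mathbb P^2$ be the projective limit set. Its dimension is less than $3/2$ for small $t>0$ by \cite[Corollary 1.7]{YZ26}.

\begin{corollary}\label{cor:dim}
For every $t>0$ we have $\dim_{\mathrm H}\Lambda^1_{\rho_t}<3/2$. The dimension is $1+O(t^{-2/3})$ as $t\to\infty$, and it takes every value in $(1,3/2)$ on every ray.
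\end{corollary}

We do not know whether this dimension is monotone in $t$.

\section{The Bronstein--Davalo slice}

\subsection{Harmonic metrics}

We recall the following facts from \cite[Section 2]{YZ26}. The harmonic metric of \eqref{eq:higgs} is $\operatorname{diag}(h,1,h^{-1})$, where $h=h_t$ is a Hermitian metric on $\KK_X^{1/2}$. It defines a conformal metric
\[
g=g_t=h^{-2}|\dd z|^2=\ee^{2u}g_0 .
\]
The function $u=u_t$ depends analytically on $t$, vanishes for $t=0$, and solves
\begin{equation}\label{eq:hitchin}
\Delta_{g_0}u=4\bigl(\ee^{2u}-1-t^2\ee^{-u}|q|_{g_0}^2\bigr).
\end{equation}
A dot denotes $\dd/\dd t$. Let $\ell_t(\gamma)$ be the length of the closed $g_t$-geodesic in the class of $\gamma$, and set
\[
Q=|tq|_g=t\,\ee^{-3u/2}|q|_{g_0},\qquad M=\max_XQ,\qquad w=t\dot u .
\]
Equation \eqref{eq:hitchin} says that $g$ has curvature $-4(1-Q^2)$. It also gives
\begin{equation}\label{eq:Qw}
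\Delta_g\log Q^2=12(Q^2-1)\quad\text{where }q\neq0,\qquad\qquad \Delta_gw=4(2+Q^2)w-8Q^2 .
\end{equation}
The next lemma consists of standard applications of the maximum principle; compare \cite{DL20,BD25}.

\begin{lemma}\label{lem:max}
For $t>0$ the following hold.
\begin{enumerate}
\item $M<1$. In particular the curvature of $g$ lies in $[-4,0)$.
\item $0<w\leqslant\min\{M^2,2/3\}$.
\item $1\leqslant\ee^u\leqslant\min\{\sqrt{1+t^2},\,1+t^{2/3}\}$, and $M\leqslant t$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a maximum of $Q$, the first equation in \eqref{eq:Qw} gives $Q\leqslant1$. The function $f=\log Q^2\leqslant0$ satisfies $\Delta_gf\geqslant12f$. If it vanished somewhere, the strong maximum principle would give $Q\equiv1$, whereas $q$ has zeros.

The second equation in \eqref{eq:Qw} gives $w\geqslant0$ at a minimum of $w$, and $w\leqslant2Q^2/(2+Q^2)$ at a maximum. The strong maximum principle gives $w>0$.

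Since $u_0=0$ and $w>0$, we have $u\geqslant0$, and hence $Q\leqslant t$. At a maximum of $u$, equation \eqref{eq:hitchin} gives $\ee^{2u}\leqslant1+t^2\ee^{-u}$. Therefore $\ee^{2u}\leqslant1+t^2$ and $(\ee^u-1)^3\leqslant\ee^{3u}-\ee^u\leqslant t^2$.
\end{proof}

\subsection{The flat connection in a unitary frame}

Use the unitary frame $h^{-1/2}\dd z^{1/2}$ of $\KK_X^{1/2}$. Its transition functions do not depend on $t$, so these frames identify the Hermitian bundles for different values of $t$. The Chern connection is
\begin{equation}\label{eq:chern}
\nabla\zeta=\dd\zeta+\tfrac{\iu}{2}(*\dd\log h)\,\zeta .
\end{equation}
Writing $q=q(z)\,\dd z^{3/2}$, introduce
\[
\alpha=h^{-1}\dd z,\qquad\beta=\sqrt{2h}\;t\,q(z)\,\dd z .
\]
These are $(1,0)$-forms with values in $\KK_X^{-1}$ and $\KK_X^{1/2}$ respectively. For a $g$-unit vector $v$,
\begin{equation}\label{eq:norms}
|\alpha(v)|=1,\qquad|\beta(v)|=\sqrt2\,Q .
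\end{equation}
The form $\alpha$ is the tautological section, so it is parallel for $\nabla$ and the Levi-Civita connection of $g$.

The real subbundle $E\subset\mathcal E$ consists of the vectors $(\zeta/\sqrt2,\,r,\,\bar\zeta/\sqrt2)$ with $r\in\R$. We denote such a vector by $(\zeta,r)$; its squared norm is $|\zeta|^2+r^2$. On $E$ the flat connection is $\mathrm D=\nabla+\Psi$, where $\Psi=\Phi_t+\Phi_t^*=\Psi_\alpha+\Psi_\beta$ and
\[
\Psi_\alpha(\zeta,r)=(\bar\alpha\bar\zeta,\,0),\qquad\Psi_\beta(\zeta,r)=\bigl(r\beta,\,\Re(\bar\beta\zeta)\bigr).
\]
Since $\Psi$ is symmetric, the dual flat connection is $\mathrm D^*=\nabla-\Psi$. The representation $\rho_t$ acts on the space of $\mathrm D$-flat sections over the universal cover $\tX$ by $\rho_t(\gamma)\sigma=\sigma\circ\gamma^{-1}$.

\section{The derivative of the top eigenvalue}

In this section $t>0$ and $\gamma\neq\mathrm{id}$ are fixed, and $a_1=a_1(t,\gamma)$. We prove the following inequality, whose constants are universal.

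\begin{theorem}\label{thm:log}
\[
\tfrac12\bigl(\min_Xw\bigr)\,a_1\;\leqslant\;t\dot a_1\;\leqslant\;10M^2a_1 .
\]
\end{theorem}

\subsection{Eigensections and Labourie--Wentworth's formula}

By Theorem~\ref{thm:BD}, the eigenvalues of $\rho_t(\gamma)$ are real and have distinct moduli. Let $\sigma_-=(\zeta_-,r_-)$ be a $\mathrm D$-flat section spanning the $\lambda_1$-eigenline. Let $\sigma_+=(\zeta_+,r_+)$ be the $\mathrm D^*$-flat section that annihilates the other two eigenlines and satisfies $\langle\sigma_+,\sigma_-\rangle=1$. Thus, on $\tX$,
\begin{gather}
\nabla\zeta_\pm=\pm(r_\pm\beta+\bar\alpha\bar\zeta_\pm),\qquad\dd r_\pm=\pm\Re(\bar\beta\zeta_\pm),\label{eq:flat}\\
\sigma_\pm\circ\gamma=\lambda_1^{\pm1}\sigma_\pm,\qquad\Re(\zeta_+\bar\zeta_-)+r_+r_-=1 .\label{eq:pair}
\end{gather}
The function and the $1$-forms
\[
\phi=\Im(\zeta_+\bar\zeta_-),\qquad
\theta_\alpha=\langle\Psi_\alpha\sigma_+,\sigma_-\rangle=\Re(\alpha\zeta_+\zeta_-),\qquad
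\theta_\beta=\langle\Psi_\beta\sigma_+,\sigma_-\rangle=r_-\dd r_+-r_+\dd r_-
\]
descend to the annulus $A_\gamma=\tX/\langle\gamma\rangle$.

\begin{lemma}\label{lem:LW}
For every loop $c$ in $A_\gamma$ that represents $\gamma$,
\[
t\dot a_1=\int_c\Bigl(\theta_\beta+w\bigl(\theta_\alpha-\tfrac12\theta_\beta\bigr)-\tfrac12\,\phi\,{*\dd w}\Bigr).
\]
\end{lemma}

\begin{proof}
This is \cite[Lemma 4.1.1]{LW18} in our frame; we repeat the argument to fix the signs. By \eqref{eq:chern}, we have $\dd\sigma_+=\Omega\sigma_+$ and $\dd\sigma_-=-\Omega^{\mathsf T}\sigma_-$, where
\[
\Omega=\Psi-\tfrac12(*\dd\log h)J,\qquad J(\zeta,r)=(\iu\zeta,0).
\]
Choose $\sigma_+$ smoothly in $t$, and put $f=\langle\dot\sigma_+,\sigma_-\rangle$. Then $\dd f=\langle\dot\Omega\sigma_+,\sigma_-\rangle$, and $f\circ\gamma-f=\dot\lambda_1/\lambda_1=\dot a_1$ by \eqref{eq:pair}. Since $h=\ee^{-u}h_0$, we have $t\dot\alpha=w\alpha$ and $t\dot\beta=(1-w/2)\beta$. Hence
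\[
t\dot\Omega=w\Psi_\alpha+(1-\tfrac w2)\Psi_\beta+\tfrac12(*\dd w)J .
\]
Finally, $\langle J\sigma_+,\sigma_-\rangle=-\phi$.
\end{proof}

\subsection{The eigensections along geodesics}

Set $F_\pm=|\zeta_\pm|^2-r_\pm^2$. From \eqref{eq:flat},
\begin{equation}\label{eq:dF}
\dd F_\pm=\pm2\Re(\alpha\zeta_\pm^2).
\end{equation}
The lower bound in the next lemma is contained in \cite{BDL26}. The proof follows the idea of nested cones and hyperboloids from \cite{BD25,BDL26}. We give it because we also need the positivity of $F_\pm$.

\begin{lemma}\label{lem:cone}
The functions $F_+$ and $F_-$ are positive on $\tX$. Moreover, integrating over the closed $g$-geodesic of $\gamma$,
\begin{equation}\label{eq:twosided}
\ell_t(\gamma)\leqslant a_1\leqslant\int_\gamma\frac{1+\sqrt{1+8Q^2}}2\,\dd s\leqslant2\ell_t(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
For a $\mathrm D^*$-flat section $\sigma=(\zeta,r)$ and a $g$-unit vector $v$, define
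\[
N_\sigma(v)=\Re(\alpha(v)\zeta^2)-r^2\leqslant|\zeta|^2-r^2 .
\]
Along a unit speed $g$-geodesic $c(s)$, take a parallel unitary frame of $\KK_X^{1/2}$ in which $\alpha(c')=1$. Write $\zeta=x+\iu y$ and $\beta(c')=b_1+\iu b_2$, so that $b_1^2+b_2^2=2Q^2$. The flatness equation becomes
\begin{equation}\label{eq:ode}
x'=x+b_1r,\qquad y'=-y+b_2r,\qquad r'=b_1x+b_2y .
\end{equation}
For $N=N_\sigma(c')=x^2-y^2-r^2$ this gives
\begin{equation}\label{eq:N}
N'-2N=4y^2+2r^2-4b_2ry\geqslant(1-M)(4y^2+2r^2).
\end{equation}
In particular $\ee^{-2s}N$ is non-decreasing.

Take for $c$ the axis of $\gamma$. The operator $P\sigma=\sigma\circ\gamma$ on $\mathrm D^*$-flat sections has eigenvalues $\lambda_1,\lambda_2,\lambda_3$, with top eigenvector $\sigma_+$. Choose $\sigma$ with $N_\sigma(c'(0))>0$ and with a nonzero component along $\sigma_+$. By \eqref{eq:N},
\[
N_{P^n\sigma}(c'(0))\geqslant\ee^{2n\ell_t(\gamma)}N_\sigma(c'(0)).
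\]
As $\lambda_1^{-n}P^n\sigma$ converges to a nonzero multiple of $\sigma_+$, we get $a_1\geqslant\ell_t(\gamma)$ and $N_{\sigma_+}(c'(0))\geqslant0$. The base point was arbitrary, so $N_{\sigma_+}(c')\geqslant0$ on the whole axis. If it vanished at some time, it would vanish at all earlier times. Then \eqref{eq:N} would force $y=r=0$ there, and so $x=0$, which is absurd. Thus $N_{\sigma_+}(c')>0$.

Now let $p\in\tX$. Since $g$ is negatively curved, there is a unit speed geodesic $c_p$ with $c_p(0)=p$ whose tangent vectors, projected to $T^1A_\gamma$, approach the closed orbit of $\gamma$ as $s\to-\infty$. The function $N_{\sigma_+}/|\sigma_+|^2$ is continuous on $T^1A_\gamma$ and positive on that orbit. So $N_{\sigma_+}(c_p'(s))>0$ for $s\ll0$. By \eqref{eq:N} this persists up to $s=0$, whence $F_+(p)>0$. Replacing $(\alpha,\beta,\gamma)$ by $(-\alpha,-\beta,\gamma^{-1})$ gives $F_->0$.

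For the upper bound, \eqref{eq:ode} gives
\[
\tfrac12(|\sigma|^2)'\leqslant|\zeta|^2+2\sqrt2\,Q\,|r||\zeta|\leqslant\tfrac12\bigl(1+\sqrt{1+8Q^2}\bigr)|\sigma|^2 .
\]
Apply this to $\sigma_+$ over one period of the axis.
\end{proof}

\subsection{Two estimates on the eigensections}

By Lemma~\ref{lem:cone}, the sections $\zeta_\pm$ have no zeros, and the functions
\[
\tau_\pm=r_\pm/|\zeta_\pm|
\]
take values in $(-1,1)$. Because this holds on all of $\tX$, the bound improves itself.

\begin{lemma}\label{lem:tau}
On $\tX$ we have $|\tau_\pm|<\min\{1/\sqrt2,\ \sqrt2M\}$.
\end{lemma}

\begin{proof}
We treat $\sigma_+$ and drop the index; for $\sigma_-$, change the signs of $\alpha$ and $\beta$. Let $Y$ be the $g$-unit vector field on $\tX$ defined by $\alpha(Y)\zeta^2=|\zeta|^2$. It is complete. Put $b=\Re(\bar\beta(Y)\zeta)/|\zeta|$, so that $|b|\leqslant\sqrt2M$. By \eqref{eq:flat},
\[
Y|\zeta|=|\zeta|+br,\qquad Yr=b|\zeta|,\qquad\text{hence}\qquad Y\tau=b(1-\tau^2)-\tau .
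\]
Let $\tau_0\in(0,1)$ solve $\tau_0=\sqrt2M(1-\tau_0^2)$. Then $\tau_0<\sqrt2M$, and $\tau_0<1/\sqrt2$ because $M<1$. Suppose that $|\tau(p)|=\tau_1>\tau_0$. Wherever $|\tau|\geqslant\tau_1$, we have
\[
Y|\tau|\leqslant\sqrt2M(1-\tau_1^2)-\tau_1<0 .
\]
So $|\tau|$ grows at least linearly along the backward orbit of $p$. This contradicts $|\tau|<1$.
\end{proof}

\begin{lemma}\label{lem:proper}
The function $|\sigma_+||\sigma_-|$ is proper on $A_\gamma$.
\end{lemma}

\begin{proof}
Let $(\xi^1,\xi^2)$ be the limit map of $\rho_t$. It is continuous and equivariant, and $\xi^1(x)\subset\xi^2(x)$ for all $x\in\partial\Gamma$ \cite{Lab06}. The spectral projection $\Pi_\gamma$ of $\rho_t(\gamma)$ for $\lambda_1$ has image $\xi^1(\gamma^+)$ and kernel $\xi^2(\gamma^-)$. Its operator norm, for the Euclidean structure of the fibre at $p\in\tX$, is $|\sigma_+(p)||\sigma_-(p)|$.

Let $p_n$ be points whose distance to the axis of $\gamma$ tends to infinity. Choose $\eta_n\in\Gamma$ such that $\eta_np_n$ stays in a compact set, and put $\gamma_n=\eta_n\gamma\eta_n^{-1}$. The axes of $\gamma_n$ leave every compact set. Hence, along any subsequence for which $\gamma_n^+$ converges to a point $x$, so does $\gamma_n^-$. The image and the kernel of $\Pi_{\gamma_n}$ then converge to $\xi^1(x)\subset\xi^2(x)$, so the norm of $\Pi_{\gamma_n}$ at $\eta_np_n$ tends to infinity. This norm equals that of $\Pi_\gamma$ at $p_n$.
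\end{proof}

\subsection{The nodal curve}

Consider the function and the set
\[
m=\zeta_+/\zeta_-\colon\tX\to\C^*,\qquad Z=\{\phi=0\}\subset A_\gamma .
\]
The preimage $\widetilde Z\subset\tX$ of $Z$ is the set where $m$ is real. We also have $m\circ\gamma=\lambda_1^2\,m$.

\begin{proposition}\label{prop:nodal}
On $\widetilde Z$ we have $m>0$ and
\begin{equation}\label{eq:product}
|\zeta_+||\zeta_-|=\frac1{1+\tau_+\tau_-}<2 .
\end{equation}
The set $Z$ contains a smooth loop representing $\gamma$, and its lift can be parametrized, over one period, by $T=\frac12\log m$. The parameter runs through an interval of length $a_1$.
\end{proposition}

\begin{proof}
On $\widetilde Z$, the normalization \eqref{eq:pair} reads $|\zeta_+||\zeta_-|(\operatorname{sign}m+\tau_+\tau_-)=1$. Since $|\tau_+\tau_-|<1/2$ by Lemma~\ref{lem:tau}, we get $m>0$ and \eqref{eq:product}. It follows that $|\sigma_+||\sigma_-|<3$ on $Z$. So $Z$ is compact, by Lemma~\ref{lem:proper}.

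Lemma~\ref{lem:tau} also gives $F_\pm\geqslant|\sigma_\pm|^2/3$. Thus $F_+F_-$ is proper on $A_\gamma$ and has a minimum. At a minimum, \eqref{eq:dF} gives $\zeta_+^2/F_+=\zeta_-^2/F_-$, so $m^2>0$. Therefore $Z$ is not empty.

At a point of $\widetilde Z$, choose the unitary frame in which $\zeta_+$ and $\zeta_-$ are both positive. By \eqref{eq:flat},
\begin{equation}\label{eq:dm}
\frac{\dd m}{2m}=\bar\alpha+\frac{\tau_++\tau_-}2\,\beta .
\end{equation}
Put $\kappa=(\tau_+^2+\tau_-^2)^{1/2}$, so that $\kappa<1$ by Lemma~\ref{lem:tau}. By \eqref{eq:norms}, for every tangent vector $v$,
\begin{equation}\label{eq:ratio}
\Bigl|\frac{\tau_++\tau_-}2\,\beta(v)\Bigr|\leqslant\kappa\,|\alpha(v)| .
\end{equation}
Hence $m$ is a local diffeomorphism near each point of $\widetilde Z$. So $\widetilde Z$ is a smooth $1$-dimensional submanifold, on which $T$ has no critical point. In particular $\widetilde Z$ contains no circle.

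Each component of $Z$ is therefore an embedded circle that is not null-homotopic in the annulus $A_\gamma$. With a suitable orientation it represents $\gamma$. Finally, $T\circ\gamma=T+a_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

Let $c$ be the loop given by Proposition~\ref{prop:nodal}, parametrized by $T$. In the frame used for \eqref{eq:dm}, set
\[
v_\alpha=\bar\alpha(c'),\qquad v_\beta=\frac{\tau_++\tau_-}2\,\beta(c').
\]
By \eqref{eq:dm} and \eqref{eq:ratio}, we have $v_\alpha+v_\beta=1$ and $|v_\beta|\leqslant\kappa|v_\alpha|$. By \eqref{eq:product},
\[
\theta_\alpha(c')=\frac{\Re v_\alpha}{1+\tau_+\tau_-},\qquad\theta_\beta(c')=\frac{2\Re v_\beta}{1+\tau_+\tau_-}.
\]
Since $\Re(v_\alpha-v_\beta)=\Re\bigl((v_\alpha-v_\beta)\overline{(v_\alpha+v_\beta)}\bigr)=|v_\alpha|^2-|v_\beta|^2$, it follows that
\begin{equation}\label{eq:sumdiff}
\bigl(\theta_\alpha+\tfrac12\theta_\beta\bigr)(c')=\frac1{1+\tau_+\tau_-},\qquad
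\bigl(\theta_\alpha-\tfrac12\theta_\beta\bigr)(c')=\frac{|v_\alpha|^2-|v_\beta|^2}{1+\tau_+\tau_-}.
\end{equation}
As $|v_\alpha|+|v_\beta|\geqslant1$, we have
\begin{equation}\label{eq:diff}
|v_\alpha|^2-|v_\beta|^2\geqslant\frac{|v_\alpha|-|v_\beta|}{|v_\alpha|+|v_\beta|}\geqslant\frac{1-\kappa}{1+\kappa}\geqslant(1-\kappa)^2 .
\end{equation}

Next we compute the period of $\theta_\beta$. Along $c$ the function $m$ is real, so \eqref{eq:flat} gives $\dd r_+=-m\,\dd r_-$. Therefore, along $c$,
\[
\theta_\beta=\frac{r_+\dd r_+}m-m\,r_-\dd r_-
=\frac12\,\dd\Bigl(\frac{r_+^2}m-mr_-^2\Bigr)+\Bigl(\frac{r_+^2}m+mr_-^2\Bigr)\dd T .
\]
The functions $r_+^2/m=\tau_+^2|\zeta_+||\zeta_-|$ and $mr_-^2=\tau_-^2|\zeta_+||\zeta_-|$ are $\gamma$-invariant. Thus
\begin{equation}\label{eq:period}
\int_c\theta_\beta=\int_c\frac{\kappa^2}{1+\tau_+\tau_-}\,\dd T\geqslant0 .
\end{equation}

Since $\phi=0$ on $c$, Lemma~\ref{lem:LW} together with \eqref{eq:sumdiff} and \eqref{eq:period} gives the identity
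\begin{equation}\label{eq:key}
t\dot a_1=\int_c\frac{w\,\bigl(|v_\alpha|^2-|v_\beta|^2\bigr)+\tau_+^2+\tau_-^2}{1+\tau_+\tau_-}\,\dd T,\qquad\text{where}\quad\int_c\dd T=a_1 .
\end{equation}

For the lower bound, use \eqref{eq:diff}, $0<w\leqslant2/3$ and $\tau_+\tau_-\leqslant\kappa^2/2$. The integrand of \eqref{eq:key} is at least
\[
w\cdot\frac{(1-\kappa)^2+\frac32\kappa^2}{1+\frac12\kappa^2}\geqslant\frac w2 .
\]
The last inequality is equivalent to $9\kappa^2-8\kappa+2\geqslant0$, which holds for all real $\kappa$.

For the upper bound, \eqref{eq:period}, \eqref{eq:sumdiff} and \eqref{eq:product} give
\[
\int_c\bigl(\theta_\alpha-\tfrac12\theta_\beta\bigr)\leqslant\int_c\bigl(\theta_\alpha+\tfrac12\theta_\beta\bigr)\leqslant2a_1 .
\]
The form on the left is positive along $c$, and $w\leqslant M^2$. So the term containing $w$ in \eqref{eq:key} contributes at most $2M^2a_1$. By Lemma~\ref{lem:tau} we have $\kappa^2\leqslant4M^2$, so the remaining term contributes at most $8M^2a_1$. \qed

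\begin{remark}
Identity \eqref{eq:key} extends to all $t>0$ the computation of the second variation at $t=0$ in \cite[Section 3]{YZ26}. That second variation is the integral, over the hyperbolic geodesic, of $\ddot u_0$ plus a sum of two squares. These terms correspond to $w$ and $\tau_+^2+\tau_-^2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

It remains to estimate the quantities in Theorem~\ref{thm:log} uniformly in $q$ and $t$.

\begin{lemma}\label{lem:length}
For $t\geqslant0$ and $\gamma\neq\mathrm{id}$, we have $a_1(t,\gamma)\asymp\ell_t(\gamma)\asymp\vartheta(t)\,\ell_X(\gamma)$.
\end{lemma}

\begin{proof}
For $t=0$ we have $a_1=\ell_0=\ell_X/2$. For $t>0$, the first comparison is \eqref{eq:twosided}, and Lemma~\ref{lem:max} gives
\[
\max\bigl\{1,\ t^{2/3}|q|_{g_0}^{2/3}\bigr\}\leqslant\ee^u\leqslant1+t^{2/3}.
\]
So it suffices to bound $\int_c|q|_{g_0}^{2/3}\,\dd s$ from below by a fixed multiple of $\ell_0(\gamma)$, for every loop $c$ in the class of $\gamma$. In the rest of this proof, lengths and distances refer to $g_0$.

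Let $\iota$ be the injectivity radius, and let $n=\deg\KK_X^{3/2}$. Let $B_q$ be the union of the discs of radius $\iota/(4n)$ centred at the zeros of $q$. The normalized differentials form a compact set, so by Hurwitz's theorem there is $\epsilon=\epsilon(X)>0$ with $|q|_{g_0}\geqslant\epsilon$ outside $B_q$.

Consider an arc whose endpoints are at distance $\iota$ in $X$. Along it, the distance to the initial point takes all values in $[0,\iota]$. Each of the at most $n$ discs accounts for an interval of values of length at most $\iota/(2n)$. Hence the arc has length at least $\iota/2$ outside $B_q$.

Lift $c$ to $\tX$ and cut it at its successive exit times from balls of radius $\iota$. This produces at least $\lfloor\ell_0(\gamma)/\iota\rfloor\geqslant\ell_0(\gamma)/(2\iota)$ such arcs. The integral is therefore at least $\epsilon^{2/3}\ell_0(\gamma)/4$.
\end{proof}

\begin{lemma}\label{lem:w}
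There is $c=c(X)>0$ such that $\min_Xw\geqslant c\,t^2/(1+t^2)$ for all $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Qw} and Lemma~\ref{lem:max}, we have $(12-\Delta_g)w\geqslant8Q^2$. The curvature of $g$ is at least $-4$. By the theorem of Cheeger--Yau \cite{CY81}, the heat kernel of $(X,g)$ at two points is at least the heat kernel of the plane of curvature $-4$ at two points the same distance apart. Integrating in time gives
\begin{equation}\label{eq:green}
w(p)\geqslant8\int_XG\bigl(d_g(p,\cdot)\bigr)\,Q^2\,\dd A_g ,
\end{equation}
where $G$ is the Green function of $12-\Delta$ on that plane. It is positive and decreasing.

Put $R=|\chi(S)|^{1/2}$. Since $g_t$ is negatively curved, its injectivity radius is half its systole. By Lemma~\ref{lem:length}, this radius is at least $R$ once $t\geqslant t_0=t_0(X)$. For such $t$, each ball $B$ of radius $R$ has area at least $\pi|\chi(S)|$. The Gauss--Bonnet formula gives $\int_X(1-Q^2)\,\dd A_g=\pi|\chi(S)|/2$. Hence $\int_BQ^2\,\dd A_g\geqslant\pi|\chi(S)|/2\geqslant\pi$, and \eqref{eq:green} yields $w\geqslant8\pi G(R)$.

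For $t\leqslant t_0$, Lemma~\ref{lem:max} bounds $u$, and hence the diameter of $g_t$, in terms of $X$. Moreover
\[
\int_XQ^2\,\dd A_g=t^2\int_X\ee^{-u}|q|_{g_0}^2\,\dd A_{g_0}\asymp t^2 ,
\]
because all norms on $\mathrm H^0(X,\KK_X^{3/2})$ are equivalent. Now \eqref{eq:green} bounds $w$ from below by a fixed multiple of $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t>0$ and $\gamma\neq\mathrm{id}$. Lemma~\ref{lem:max} gives $M^2\leqslant\min\{1,t^2\}\leqslant2t^2/(1+t^2)$. By Theorem~\ref{thm:log} and Lemmas~\ref{lem:w} and~\ref{lem:length},
\[
t\,\dot a_1(t,\gamma)\asymp\frac{t^2}{1+t^2}\,a_1(t,\gamma)\asymp\frac{t^2}{(1+t^2)^{2/3}}\,\ell_X(\gamma).
\]
The case $t=0$ follows by continuity. The assertion on $\lambda_3$ follows from $a_3(t,\gamma)=-a_1(t,\gamma^{-1})$.
\end{proof}

\section{Applications}

We use the following description of the affinity exponent. For $s\geqslant1$, set
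\[
\psi_s(\gamma)=(a_1-a_2)(t,\gamma)+(s-1)(a_1-a_3)(t,\gamma)=(1+s)\,a_1(t,\gamma)-(2-s)\,a_1(t,\gamma^{-1}).
\]
The function $s\mapsto\ent(\psi_s)$ is non-increasing.

\begin{theorem}[{\cite[Theorem 1.2 and Lemma 8.4]{LPX23}; see \cite[Section 5.3]{YZ26}}]\label{thm:LPX}
There is a unique $s_A(t)\geqslant1$ with $\ent(\psi_{s_A(t)})=1$. It depends continuously on $t$, and $s_A(0)=3/2$. When $\rho_t$ is irreducible, $\dim_{\mathrm H}\Lambda^1_{\rho_t}=s_A(t)$.
\end{theorem}

\subsection{Non-Hitchin Borel Anosov representations}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
The logarithms of the moduli of the eigenvalues of the tensor product are $a_i+\frac12(k+1-2j)\ell_X$, for $1\leqslant i\leqslant3$ and $1\leqslant j\leqslant k$.

Suppose that $\mu(t)<1$. Since $\rho_t$ is Anosov, the ratio $(a_1-a_2)/\ell_X$ stays in a compact subset of $(0,1)$. Passing to inverses shows the same for $(a_2-a_3)/\ell_X$. By \eqref{eq:integrated}, their sum stays in a compact subset of $(1,2)$. All three ratios are therefore bounded away from the integers, and the tensor product is Borel Anosov.

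Conversely, let $I$ be the closure of the set of values of $(a_1-a_2)/\ell_X$. The numbers $a_1-a_2$ are the periods of a H\"older function for the geodesic flow of $g_X$ \cite{BCLS15}. Measures on periodic orbits are dense in the convex set of invariant probability measures \cite{Sig72}, so $I$ is a compact interval. If the tensor product is Borel Anosov, then $1\notin I$, because $a_1+\frac12(k-3)\ell_X$ and $a_2+\frac12(k-1)\ell_X$ both occur in the list above. If $I\subset(1,\infty)$, then $\ent(\psi_1)<\ent(\ell_X)=1$, which contradicts Theorem~\ref{thm:LPX}. So $\mu(t)<1$.

By \eqref{eq:twosided} and Lemma~\ref{lem:max},
\[
(a_1-a_2)(t,\gamma)=2a_1(t,\gamma)-a_1(t,\gamma^{-1})\leqslant\sqrt{1+8M^2}\;\ell_t(\gamma)\leqslant\tfrac12\sqrt{(1+8t^2)(1+t^2)}\;\ell_X(\gamma).
\]
For $t\leqslant1/2$ this gives $\mu(t)\leqslant\sqrt{15}/4<1$. Finally, $2\mu(t)\geqslant\inf_\gamma(a_1-a_3)/\ell_X\asymp\vartheta(t)$ by Lemma~\ref{lem:length}, which proves the last assertion.
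\end{proof}

\subsection{Lyapunov exponents and Hilbert entropy}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
The exponent $L_1(t)$ is the limit, as $T\to\infty$, of the average of $a_1(t,\gamma)/\ell_X(\gamma)$ over the primitive classes with $\ell_X(\gamma)\leqslant T$, and likewise for $L_3$ and $a_3$. This is explained in \cite[Section 5.2]{YZ26}, by an argument that applies to any Anosov representation. Averaging \eqref{eq:integrated} gives the first assertion.

Write $\ell^{\mathrm H}_t=\frac12(a_1-a_3)(t,\cdot)$. By \eqref{eq:integrated} and Lemma~\ref{lem:length},
\[
\ell^{\mathrm H}_t\asymp\vartheta(t)\,\ell_X,\qquad\frac{\ell^{\mathrm H}_t(\gamma)}{\ell^{\mathrm H}_s(\gamma)}-1\asymp\frac{\vartheta(t)}{\vartheta(s)}-1\quad(0\leqslant s<t).
\]
It follows that $\delta^{\mathrm H}(t)\asymp\vartheta(t)^{-1}$ and $\delta^{\mathrm H}(s)/\delta^{\mathrm H}(t)-1\asymp\vartheta(t)/\vartheta(s)-1$. So $\delta^{\mathrm H}$ is continuous, strictly decreasing, and tends to $0$. Also $\delta^{\mathrm H}(0)=\ent(\ell_X/2)=2$.
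\end{proof}

\subsection{Hausdorff dimension of the limit sets}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Fix $t>0$. We compare $\psi_{3/2}$ with the unstable Jacobian of the geodesic flow of $g=g_t$. Let $U$ be the positive function on the unit tangent bundle that solves the Riccati equation $U'+U^2=4(1-Q^2)$ along the flow. Put $\mathcal J(\gamma)=\int_\gamma U\,\dd s$, where integrals are over closed $g$-geodesics. The pressure of $-U$ is zero \cite{BR75}, so $\ent(\mathcal J)=1$. From $4U\leqslant4+U^2=8-4Q^2-U'$ we obtain
\[
\mathcal J(\gamma)\leqslant\int_\gamma(2-Q^2)\,\dd s .
\]

For $x\in[0,1]$ we have $\sqrt{1+8x}\leqslant1+4x-2x^2$, since the squares differ by $4x^2(1-x)(3-x)$. Apply the lower bound in \eqref{eq:twosided} to $\gamma$ and the upper bound to $\gamma^{-1}$:
\[
\psi_{3/2}(\gamma)=\tfrac52a_1(t,\gamma)-\tfrac12a_1(t,\gamma^{-1})\geqslant\int_\gamma\Bigl(2-Q^2+\tfrac12Q^4\Bigr)\dd s\geqslant\mathcal J(\gamma)+\tfrac12\int_\gamma Q^4\,\dd s .
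\]
The function $Q$ has finitely many zeros. By compactness, its fourth power has integral bounded below on all geodesic segments of a given length. Hence $\int_\gamma Q^4\,\dd s\geqslant\epsilon\,\ell_t(\gamma)$ for some $\epsilon>0$ independent of $\gamma$. Since $\mathcal J\leqslant2\ell_t$, we get $\psi_{3/2}\geqslant(1+\epsilon/4)\mathcal J$. Therefore $\ent(\psi_{3/2})<1$, and $s_A(t)<3/2$.

Next, $\psi_s\geqslant2(s-1)\ell_t^{\mathrm H}$, so $s_A(t)\leqslant1+\delta^{\mathrm H}(t)/2=1+O(t^{-2/3})$. Thus the continuous function $s_A$ goes from $3/2$ at $t=0$ to $1$ at infinity. By Theorems~\ref{thm:BD} and~\ref{thm:LPX}, it equals $\dim_{\mathrm H}\Lambda^1_{\rho_t}$ for $t>0$.
\end{proof}

\appendix

\section{Failure of monotonicity for complex slices}\label{app}

Let $\NN$ be a line bundle of degree zero on $X$. Take nonzero sections $q_1$ of $\KK_X^{3/2}\NN^3$ and $q_2$ of $\KK_X^{3/2}\NN^{-3}$, and consider
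\begin{equation}\label{eq:complex}
\NN\KK_X^{1/2}\oplus\NN^{-2}\oplus\NN\KK_X^{-1/2},\qquad\begin{pmatrix}0&tq_1&0\\0&0&tq_2\\1&0&0\end{pmatrix}.
\end{equation}
These $\SL_3\C$-Higgs bundles are polystable and their harmonic metrics are diagonal \cite{Sim09,DL20}. They lie in the slices studied in \cite{BDL26}. At $t=0$ the holonomy is $(j_X\otimes\nu)\oplus\nu^{-2}$ for a unitary character $\nu$. The case $\NN=\OO_X$, $q_1=q_2$ is \eqref{eq:higgs}.

\begin{proposition}
There exist $X$, $\NN$, $q_1$, $q_2$, an element $\gamma\in\pi_1(X)$ and parameters $0<t_1<t_2$ such that the holonomy of \eqref{eq:complex} along $\gamma$ has strictly smaller spectral radius at $t_2$ than at $t_1$.
\end{proposition}

\begin{proof}
Fix a closed hyperbolic surface $X_0$ and a nonzero holomorphic cubic differential $q_3$ on it. Let $\varrho_s$ be the Hitchin representation of the cyclic Higgs bundle $\KK\oplus\OO\oplus\KK^{-1}$ with arrows $1,1,sq_3$. By \cite{LW18}, the derivative of $\log|\lambda_1(\varrho_s(\gamma))|$ at $s=0$ is a nonzero constant times $\int_\gamma\Re q_3(c',c',c')$, where $c$ is the unit speed hyperbolic geodesic of $\gamma$. These integrals do not all vanish, since the associated variance is a positive multiple of the Petersson norm of $q_3$ \cite{LW18}. They change sign under $\gamma\mapsto\gamma^{-1}$. So there are $\gamma$ and $0<t_1<t_2$ with
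\begin{equation}\label{eq:drop}
|\lambda_1(\varrho_{t_2^2}(\gamma))|<|\lambda_1(\varrho_{t_1^2}(\gamma))| .
\end{equation}

\emph{The construction.} Choose an infinite cyclic cover $X_\infty\to X_0$ to which $\gamma$ lifts as a loop, and let $X_n=X_\infty/2n\mathbb Z$. Lift each zero of $q_3$ once to $X_\infty$, obtaining a divisor $D$. The divisor of $q_3$ on $X_n$ is the sum of $2n$ translates of $D$. Let $D_1$ be the sum of the translates by $j\in[-n/2,n/2)$, and let $D_2$ be the sum of the others. Both have the degree of $\KK_{X_n}^{3/2}$. Since the Jacobian is divisible, we can choose $\NN$, $q_1$, $q_2$ on $X_n$ such that $q_i$ has divisor $D_i$ and $q_1q_2=q_3$.

Any compact subset of $X_\infty$ embeds in $X_n\setminus D_2$ for large $n$. Over $X_n\setminus D_2$, the arrows $1$ and $tq_2$ identify \eqref{eq:complex}, up to tensoring by a line bundle, with the Higgs bundle of $\varrho_{t^2}$.

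\emph{Uniform bounds.} Fix $t>0$. Let $f_0,f_1,f_2$ be the squared norms of the arrows $1,tq_1,tq_2$, for the harmonic metric and the hyperbolic metric. With indices modulo $3$, Hitchin's equation gives
\[
\tfrac14\Delta\log f_j=2f_j-f_{j-1}-f_{j+1}-\tfrac12\quad\text{where }f_j\neq0,\qquad f_0f_1f_2=t^4|q_3|^2 .
\]
In particular $\frac14\Delta\log(f_j/f_0)=3(f_j-f_0)$, and the maximum principle gives $f_1,f_2\leqslant f_0$. At a minimum of $f_0$ we get $f_0\geqslant1/4$. At a maximum we get $f_1,f_2\geqslant f_0-1/2$, so $(f_0-1/2)^3\leqslant t^4\max|q_3|^2$. Thus $\log f_0$ is bounded independently of $n$.

Away from $D_2$, the function $\log f_2$ is bounded above and has bounded Laplacian. It is bounded below at the points where $|q_3|$ is maximal, by the product formula, and every point is within a fixed distance of such a point. By Harnack's inequality, $\log f_2$ is bounded, independently of $n$, outside a neighbourhood of $D_2$ of fixed radius.

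\emph{The limit.} By elliptic estimates, every subsequence has a further subsequence that converges smoothly on compact subsets of $X_\infty$ to a solution with $\log f_0$ and $\log f_2$ bounded. The bounded function $v=\log(f_0/f_2)$ satisfies $\frac14\Delta v=3f_2(\ee^v-1)$. The Omori--Yau maximum principle gives $v=0$. Then
\[
\tfrac14\Delta\log f_0=f_0-t^4|q_3|^2f_0^{-2}-\tfrac12 .
\]
The right-hand side is strictly increasing in $f_0$, so the same principle shows that there is only one solution with $\log f_0$ bounded. The limit is therefore the lift of the solution on $X_0$ that defines $\varrho_{t^2}$.

The functions $f_0$ and $f_2$ determine the harmonic metric up to a scalar factor. Hence the induced flat $\mathrm{PGL}_3\C$-connections converge near the loop $\gamma$, and the spectral radius of the holonomy along $\gamma$ tends to $|\lambda_1(\varrho_{t^2}(\gamma))|$. By \eqref{eq:drop}, we may take $X=X_n$ for large $n$.
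\end{proof}

This construction does not decide the case in which $\NN$ is trivial and $q_1,q_2$ are linearly independent.

\end{document}
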